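\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Nl}{\mathscr{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Local well-posedness for the Hirota--Satsuma system]{A short proof of sharp local well-posedness for the Hirota--Satsuma system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Deiga's local well-posedness theorem for the Hirota--Satsuma system in $H^k(\R)\times H^s(\R)$. The solution comes from one contraction, in Fourier restriction spaces whose Sobolev exponent depends on the ratio $\tau/\xi^3$. The bilinear estimates reduce to a pointwise inequality between multipliers, and no normal form or trilinear estimate is needed. The argument also reaches the boundary lines $s=k-2$ and $s=k+3$.
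\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and literature review}
This note concerns the Cauchy problem for the Hirota--Satsuma system
\begin{equation}\label{HS}\tag{H-S}
\left\{\begin{aligned}
u_t+au_{xxx}&=\beta\partial_x(u^2)+\gamma\partial_x(v^2),\\
v_t+v_{xxx}&=\theta uv_x,
\end{aligned}\right.\qquad (t,x)\in\R\times\R,
\end{equation}
with data $(u_0,v_0)\in H^k(\R)\times H^s(\R)$. Here $a\in\R\setminus\{0,1\}$ and $\beta,\gamma,\theta\in\C$. The system was introduced in \cite{HS} as a model for two interacting long waves with different dispersion.

For $k=s$, the early results of Feng \cite{Feng} and of Alvarez-Samaniego and Carvajal \cite{AC} were improved by Yang and Zhang \cite{YZ}. Using the method of Bourgain \cite{Bourgain} and of Kenig, Ponce and Vega \cite{KPV}, they obtained local well-posedness for $s>-3/4$, $s\ge3/4$ or $s\ge0$, according as $a<1/4$, $a=1/4$ or $a>1/4$.

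The case $k\ne s$ is due to Deiga \cite{Deiga}. He proved analytic local well-posedness in a region $\A_a$, recalled below, and showed for $a\neq-1/8$ that the flow is not $C^3$ outside $\overline{\A_a}$. The usual bilinear estimates hold only in part of $\A_a$. In the rest, he follows the scheme of Correia, Linares and Silva \cite{CLS} for the Schr\"odinger--KdV system and integrates by parts in time. This calls for five trilinear estimates, bounds for the boundary terms, a smoothing estimate for the KdV term, and two separate arguments to recover the regularity of the data. Normal forms also enter the work of Ban, Chen and Zhang \cite{BCZ}, which includes the boundary cases for Schr\"odinger--KdV.

An alternative is to change the weights in the norm, as Bejenaru and Tao \cite{BT} did for a quadratic Schr\"odinger equation. The closest precedent for our method is the work of Candy, Herr and Nakanishi \cite{CHN} on the Zakharov system; see also Sanwal \cite{Sanwal}. They replace normal forms by temporal weights. Away from its characteristic surface, the smoother component may lose regularity and the rougher one must gain some. We take this principle from them. What is new here is the choice of weights for \eqref{HS} and the resulting proof.

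\subsection{Main results}
Let $\A_a^*$ be the set of pairs $(k,s)$ such that
\begin{equation}\label{region}
k-2\le s\le k+3\qquad\text{and}\qquad
\begin{cases}
k>-\frac34,\quad s>-\frac34,\quad s>\frac k2-\frac34,&\text{if }a<1/4,\\[2pt]
k\ge\frac34,\quad s\ge\frac k2+\frac38,&\text{if }a=1/4,\\[2pt]
k\ge0,\quad s\ge\frac k2,&\text{if }a>1/4.
\end{cases}
\end{equation}
Deiga's region $\A_a$ is the part of $\A_a^*$ where $k-2<s<k+3$. For $c\in\{a,1\}$, the Bourgain space $X_c^{r,b}$ has the norm
\[
\|f\|_{X_c^{r,b}}=\|\jb{\xi}^r\jb{\tau-c\xi^3}^b\hat f(\tau,\xi)\|_{L^2(\R^2)}.
\]

\begin{theorem}[LWP]\label{main}
Let $a\in\R\setminus\{0,1\}$, $(k,s)\in\A_a^*$ and $r=\min\{k,s\}$. There is $b\in(1/2,1)$ such that the nonlinear terms of \eqref{HS} extend continuously to $\X=X_a^{r,b}\times X_1^{r,b}$, and for each $R>0$ there is $T>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\|u_0\|_{H^k}+\|v_0\|_{H^s}<R$, then \eqref{HS} has exactly one solution with these data in the space $\X_T$ of restrictions to $[0,T]$ of elements of $\X$.
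\item[(ii)] This solution belongs to $C([0,T];H^k\times H^s)$, and the map from the data to this space is analytic.
\item[(iii)] It is an integrated-by-parts strong solution in the sense of \cite[Definition 4.1]{Deiga}, for every choice of the frequency thresholds in that definition.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{Deiga} and its precise form \cite[Theorem 5.1]{Deiga}. It adds the lines $s=k-2$ and $s=k+3$, which are not decided there. Part (iii) serves only to compare the two notions of solution. We do not revisit the ill-posedness and global results of \cite{Deiga}.
\end{remark}

\subsection{Overview of the method}
The two components get a base regularity $(k',s')$ at which the usual bilinear estimates hold. Each is then given the same number $\delta$ of extra derivatives on a prescribed set of space-time frequencies. When $s<k$, for example, the exponents are as follows.
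\[
\begin{array}{c|ccc}
&\tau/\xi^3\text{ near }a&\tau/\xi^3\text{ near }1&\text{elsewhere}\\ \hline
u&k&s&s\\
v&k&s&k
\end{array}
\]
For a high-frequency output, the extra derivatives cost something only if the output carries them and no high-frequency input does. The sets are chosen so that such interactions enjoy a better estimate, typically because two modulations are large. One further weight handles a low-frequency $v$ with large temporal frequency.

Section \ref{prelim} constructs a single multiplier $K$ for which the basic convolution estimate holds. Section \ref{bilinear} defines the spaces and shows that the multipliers of all three nonlinear terms are $O(K)$. Section \ref{lwp} proves Theorem \ref{main}. We quote no earlier bilinear estimate, not even the one for KdV.

\medskip
\noindent\emph{Notation.} We write $\jb{x}=(1+x^2)^{1/2}$ and $\zeta=(\tau,\xi)$. A hat denotes the space-time Fourier transform and $\F_x$ the spatial one. When the indices $i,j,l$ occur together, $\{i,j,l\}=\{0,1,2\}$. Implicit constants may depend on all fixed parameters. We set
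\[
b=\frac12+\frac\epsilon3,\qquad
\kappa=\begin{cases}-\frac34+\epsilon,&a<1/4,\\ \frac34,&a=1/4,\\ 0,&a>1/4,\end{cases}
\]
where $\epsilon\in(0,1/12]$ is fixed in Section \ref{bilinear}. Note that $3(1-b)=3/2-\epsilon$.

\section{Preliminaries}\label{prelim}

We work on the hyperplane $\Sigma=\{\zeta_0+\zeta_1+\zeta_2=0\}$, where the index $0$ refers to the output. Each nonlinear term has a \emph{type} $(c_0,c_1,c_2)$, which lists its dispersion coefficients, and a derivative of size $d$:
\begin{equation}\label{types}
\begin{array}{c|ccc}
\text{term}&\partial_x(u_1u_2)&\partial_x(v_1v_2)&u_1\partial_xv_2\\ \hline
(c_0,c_1,c_2)&(a,a,a)&(a,1,1)&(1,a,1)\\
d&|\xi_0|&|\xi_0|&|\xi_2|
\end{array}
\end{equation}
Put
\[
\sigma_j=\tau_j-c_j\xi_j^3,\qquad L_j=\jb{\sigma_j},\qquad
\Phi=\sum_jc_j\xi_j^3=-\sum_j\sigma_j,\qquad J_l=|c_i\xi_i^2-c_j\xi_j^2|.
\]
Let $N$ and $M$ be the largest and the smallest of the $\jb{\xi_j}$. Let $L$ and $L'$ be the largest and the second largest of the $L_j$. Let $J=J_l$ for the first index $l$ with $L_l=L$. Then
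\begin{equation}\label{mod}
\jb{\Phi}\lesssim L\lesssim L'+|\Phi|,\qquad |\Phi|\lesssim N^3.
\end{equation}

Fix a small $\mu=\mu(a)>0$. If $M<\mu N$, exactly one index $l$ has $\jb{\xi_l}=M$. We call it \emph{low}. The other two satisfy $|\xi_i|\sim|\xi_j|\sim N$ and are called \emph{high}. If $M\ge\mu N$, all three indices are high. We divide $\Sigma$ into three regions:
\begin{itemize}
\item[(A)] there is a low index $l$, and $c_i=c_j$;
\item[(B)] there is a low index $l$, and $c_i\ne c_j$, which forces $c_l=1$;
\item[(C)] $M\ge\mu N$.
\end{itemize}

The next lemma is the Cauchy--Schwarz argument of \cite{KPV}, phrased as a multiplier bound in the manner of \cite{Tao}.

\begin{lemma}\label{Klemma}
Define
\[
K=J_0^{1/2}+L^{1-b}J^{1/2}+L^{1-b}N^{1/4}\one_{\{M\ge\mu N\}}+L'M^{-b}.
\]
For all nonnegative $f_0,f_1,f_2\in L^2(\R^2)$,
\[
\int_\Sigma K\,\frac{f_0(\zeta_0)f_1(\zeta_1)f_2(\zeta_2)}{L_0^{1-b}L_1^bL_2^b}\lesssim\|f_0\|_{L^2}\|f_1\|_{L^2}\|f_2\|_{L^2}.
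\]
\end{lemma}

\begin{proof}
Since $b>1/2$,
\begin{equation}\label{rearr}
L_0^{1-b}L_1^bL_2^b\ge L_l^{1-b}L_i^bL_j^b\qquad\text{whenever }L_l\ge L_0.
\end{equation}
Use this with $l=0$ for the first term of $K$, and with $L_l=L$ for the next two. For these terms it then suffices to bound $\int_\Sigma gL_i^{-b}L_j^{-b}f_0f_1f_2$, where $g=J_l^{1/2}$ or $g=N^{1/4}\one_{\{M\ge\mu N\}}$. For fixed $\zeta_l$ and $\xi_i$ we have $\int L_i^{-2b}L_j^{-2b}\,d\tau_i\lesssim\jb{\sigma_l+\Phi}^{-2b}$. By Cauchy--Schwarz in $\zeta_i$ and then in $\zeta_l$, we need only show that
\begin{equation}\label{CS}
\sup_{\xi_l,\,y}\int g^2\jb{y+\Phi}^{-2b}\,d\xi_i<\infty.
\end{equation}
Here $\Phi$ is a polynomial in $\xi_i$ of degree at most three, and $|\Phi'|=3J_l$. For the first $g$, \eqref{CS} follows by changing variables on the at most three intervals where $\Phi$ is monotone.

For the second $g$, we have $N\sim\Lambda:=\jb{\xi_l}$ on its support. We may assume that $\Lambda$ is large, since otherwise the integrand and its support are bounded. The part where $|\Phi'|\ge\Lambda^{1/2}$ is covered by the previous case. On the rest, the identity
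\[
\tfrac13\Phi'+\tfrac16\xi_j\Phi''=-c_i\xi_i\xi_l
\]
gives $|\Phi''|\gtrsim\Lambda$. As $\Phi'$ has at most two intervals of monotonicity, this part has measure $O(\Lambda^{-1/2})$, and \eqref{CS} follows.

For the last term of $K$, we use the following consequence of Young's inequality and of $\jb{\cdot}^{-b}\in L^2(\R)$:
\begin{equation}\label{young}
\sup_y\int_{x_0+x_1+x_2=0}\jb{x_j-y}^{-b}|F_0(x_0)F_1(x_1)F_2(x_2)|\lesssim\|F_0\|_{L^2}\|F_1\|_{L^2}\|F_2\|_{L^2}.
\end{equation}
If $L_l\ge L_i\ge L_j$, the right side of \eqref{rearr} is at least $L'L_j^b$. We are left with $\int_\Sigma M^{-b}L_j^{-b}f_0f_1f_2$. Apply \eqref{young} in the $\tau$ variables and then in the $\xi$ variables, using $M^{-b}\le\sum_n\jb{\xi_n}^{-b}$.
\end{proof}

The next fact will also be used for the triple $(1,a,a)$, which is not one of the types in \eqref{types}.

\begin{lemma}\label{algebra}
Let $(c_0,c_1,c_2)$ be a permutation of $(c,c',c')$, where $c,c'\ne0$ and $c'\ne4c$. If $\xi_0+\xi_1+\xi_2=0$ and $|\xi_0|\sim|\xi_1|\sim|\xi_2|\sim N$, then $|\Phi|+NJ_l\gtrsim N^3$ for every $l$.
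\end{lemma}

\begin{proof}
By homogeneity and compactness, it suffices to rule out $\Phi=J_l=0$ when no frequency vanishes. If $J_l=0$, then $\Phi=\xi_l(c_l\xi_l^2-c_i\xi_i^2)$. So $\Phi=0$ gives $c_0\xi_0^2=c_1\xi_1^2=c_2\xi_2^2$. The two frequencies attached to $c'$ have the same modulus and nonzero sum, so they have a common value $\xi$. The third is $-2\xi$, whence $c'=4c$.
\end{proof}

\begin{lemma}\label{lower}
In the three regions, $K$ obeys the following bounds, where $l$ denotes the low index.
\begin{itemize}
\item[(A)] $K\gtrsim|\xi_l|N^{3/2-\epsilon}$. If $l\ne0$, then also $K\gtrsim MN$.
\item[(B)] $K\gtrsim N^{5/2-\epsilon}$.
\item[(C)] $K\gtrsim N^{1-\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Case A.} Here $\Phi=(c_l-c_i)\xi_l^3+3c_i\xi_0\xi_1\xi_2$, so $|\Phi|\sim|\xi_l|N^2$. Also $J_l\sim|\xi_l|N$ and $J_i\sim J_j\sim N^2$. By \eqref{mod},
\[
K\ge L^{1-b}J^{1/2}\gtrsim N^{-\epsilon}|\Phi|^{1/2}(|\xi_l|N)^{1/2}\sim|\xi_l|N^{3/2-\epsilon}.
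\]
If $l\neq0$, we add to this the bound $K\ge J_0^{1/2}\sim N$.

\smallskip
\noindent\textbf{Case B.} Here $\Phi=(c_i-c_j)\xi_i^3+O(\mu N^3)$ and $J_0\sim J_1\sim J_2\sim N^2$. Thus $L\gtrsim N^3$, and the second term of $K$ suffices.

\smallskip
\noindent\textbf{Case C.} The third term gives $K\ge N^{1/4}$. This settles $a=1/4$ and lets us assume that $N$ is large. It also gives $K\gtrsim N^{7/4-\epsilon}$ whenever $|\Phi|\gtrsim N^3$. For the type $(a,a,a)$ we have $\Phi=3a\xi_0\xi_1\xi_2$. For the other two types, with $c_l=a$,
\[
\Phi=\xi_l\Big((a-\tfrac14)\xi_l^2-\tfrac34(\xi_i-\xi_j)^2\Big).
\]
Hence, for large $N$,
\begin{equation}\label{nonres}
|\Phi|\gtrsim N^3\quad\text{in region C if }a<1/4,
\end{equation}
which settles $a<1/4$. If $a>1/4$, Lemma \ref{algebra} gives $|\Phi|\gtrsim N^3$ or $J_0\gtrsim N^2$. In both cases $K\gtrsim N$.
\end{proof}

\section{Bilinear estimates}\label{bilinear}

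\subsection{The function spaces}
Fix $(k,s)\in\A_a^*$ and set
\[
k'=\min\{k,s\},\qquad s'=\min\{s,k+\tfrac73\},\qquad \delta=(k-k')+(s-s'),
\]
\[
\rho=\min\{\delta,s'+\tfrac34\},\qquad \alpha=\max\{1,s'-k'\}.
\]
We fix $\epsilon$ so small that
\begin{equation}\label{expo}
\kappa\le k'\le s',\qquad 0\le\rho\le\delta\le2,\qquad \delta-k'\le\tfrac32-\epsilon,\qquad \alpha+\delta\le3,\qquad \alpha+\delta-\rho\le\tfrac73.
\end{equation}
This is possible by \eqref{region}, which gives the first condition directly. If $s<k$, then $k'=s'=s$, $\alpha=1$ and $\delta=k-s\le2$. Moreover $\delta-k'=k-2s<3/2$ and $\alpha+\delta-\rho=\max\{1,k-2s+\frac14\}$. If $s\ge k$, then $k'=k>-3/4$, $\alpha\le7/3$ and $\rho=\delta\le2/3$.

We denote the base and the target exponents by $(p_a,p_1)=(k',s')$ and $(q_a,q_1)=(k,s)$.

Let $0<\nu<|a-1|/2$ be small in terms of $a$ and $\mu$. The two sets
\[
\Gamma_c=\{(\tau,\xi):|\tau-c\xi^3|<\nu|\xi|^3\},\qquad c\in\{a,1\},
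\]
are disjoint, and
\begin{equation}\label{off}
\jb{\tau-c\xi^3}\gtrsim\jb{\xi}^3+|\tau|\qquad\text{outside }\Gamma_c.
\end{equation}
The extra derivatives are placed on the sets
\[
(S_a,S_1)=\begin{cases}(\Gamma_a,\ \R^2\setminus\Gamma_1),&\text{if }s<k,\\ (\Gamma_1,\ \R^2\setminus\Gamma_a),&\text{if }s\ge k.\end{cases}
\]
In both cases,
\begin{equation}\label{agree}
\text{each of $\Gamma_a$, $\Gamma_1$ is either contained in $S_a\cap S_1$ or disjoint from $S_a\cup S_1$.}
\end{equation}
Define the even weights
\[
w_a(\zeta)=\jb{\xi}^{k'+\delta\one_{S_a}(\zeta)},\qquad
w_1(\zeta)=\jb{\xi}^{s'+\delta\one_{S_1}(\zeta)}\Big(1+\frac{|\tau|}{\jb{\xi}^3}\Big)^{\rho/3}.
\]
From the definitions, \eqref{off} and $\rho\le\delta\le2$, we get
\begin{equation}\label{weights}
w_c\sim\jb{\xi}^{q_c}\ \text{ on }\Gamma_c,\qquad
\jb{\xi}^{p_c}\le w_c\lesssim\jb{\xi}^{q_c}\jb{\tau-c\xi^3}^{2/3}\ \text{ on }\R^2.
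\end{equation}
With $\sigma=\tau-c\xi^3$, the norms for solutions and for nonlinear terms are
\[
\|f\|_{Z_c}=\|w_c\jb{\sigma}^b\hat f\|_{L^2},\qquad
\|F\|_{\Nl_c}=\|w_c\jb{\sigma}^{b-1}\hat F\|_{L^2}+\|\jb{\xi}^{q_c}\jb{\sigma}^{-1}\hat F\|_{L^2_\xi L^1_\tau}.
\]
The last term is the familiar device for obtaining continuity in time \cite{Bourgain,GTV}.

\subsection{The pointwise inequality}
For each type in \eqref{types}, consider the multipliers
\[
\M=\frac{d\,w_{c_0}(\zeta_0)}{w_{c_1}(\zeta_1)w_{c_2}(\zeta_2)},\qquad
m=\frac{d\,\jb{\xi_0}^{p_{c_0}}}{\jb{\xi_1}^{p_{c_1}}\jb{\xi_2}^{p_{c_2}}},\qquad
m_*=\begin{cases}\jb{\xi_0}^\delta m,&c_0=a,\\ \jb{\xi_0}^{\delta-\rho}N^\rho m,&c_0=1.\end{cases}
\]
Thus $m$ is the usual multiplier at the base regularity, and $m_*$ puts the extra weights on the output alone. Since $|\tau_0|\lesssim N^3+L$,
\begin{equation}\label{crude}
\M\lesssim(1+L/N^3)\,m_*.
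\end{equation}

\begin{lemma}\label{size}
If the index $0$ is high, then $m\lesssim K$ and $m\lesssim M^{1-k'}(N/M)^\alpha$. If it is low, then $m_*\lesssim K$. In all cases,
\begin{equation}\label{sobolev}
m_*\lesssim N^3M^{-1/2-\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
To compare monomials in $M$ and $N$ on $1\le M\le N$, it is enough to test $M=1$ and $M=N$. We do so throughout, using \eqref{expo}.

Suppose $0$ is high. Since $s'\ge k'$, we have $m\lesssim NM^{-k'}$, except for the type $(1,a,1)$ with $2$ low. That case lies in region B, and there $m\lesssim N^{s'-k'}M^{1-s'}$. Both bounds give $m\lesssim M^{1-k'}(N/M)^\alpha$. As $m_*\sim N^\delta m$, \eqref{sobolev} follows from $\alpha+\delta\le3$ and $\delta-k'\le3/2-\epsilon$. Moreover $m\lesssim MN$ in region A, $m\lesssim N^{7/3}$ in region B, and $m\lesssim N^{1-\kappa}$ in region C. Lemma \ref{lower} gives $m\lesssim K$.

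Suppose $0$ is low. In region A we have $c_0=a$, and
\[
m_*\lesssim|\xi_0|M^{k'+\delta}N^{-2k'}\le|\xi_0|N^{3/2-\epsilon}.
\]
In region B the type is $(1,a,1)$. Since $\rho\le s'+3/4$,
\[
m_*\lesssim M^{s'+\delta-\rho}N^{1+\rho-k'-s'}\le N^{5/2-\epsilon}.
\]
Each bound implies \eqref{sobolev}, and also $m_*\lesssim K$ by Lemma \ref{lower}.
\end{proof}

\begin{proposition}\label{pointwise}
For each of the three types, $\M\lesssim K$ on $\Sigma$.
\end{proposition}

\begin{proof}
Let $\omega>0$ be small in terms of $a$, $\mu$ and $\nu$. If $L'\ge\omega N^3$, then $L\lesssim L'$ by \eqref{mod}. Hence \eqref{crude} and \eqref{sobolev} give $\M\lesssim L'M^{-1/2-\epsilon}\le K$.

From now on $L'<\omega N^3$. Then $N$ is large, $L\lesssim N^3$, and $\M\lesssim m_*$. By Lemma \ref{size} we may assume that $0$ is high, so that $\M\lesssim N^\delta m$. If $\zeta_0\notin S_{c_0}$, or if $\zeta_j\in S_{c_j}$ for some high $j\ne0$, then the factor $N^\delta$ drops out and $\M\lesssim m\lesssim K$. So we may assume that $\delta>0$ and
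\begin{equation}\label{bad}
\zeta_0\in S_{c_0},\qquad \zeta_j\notin S_{c_j}\ \text{ for every high }j\ne0.
\end{equation}

\smallskip
\noindent\textbf{Cases A and B.} Let $l\ne0$ be the low index. If $|\xi_l|\ge\omega N$, then \eqref{sobolev} and Lemma \ref{lower} give $\M\lesssim N^{5/2-\epsilon}\lesssim K$. If we are in region B and $|\tau_l|\ge\omega N^3$, then $w_1(\zeta_l)\gtrsim M^{s'}(N/M)^\rho$. As $c_l=1$, Lemma \ref{size} and \eqref{expo} give
\[
\M\lesssim N^\delta M^{1-k'}(N/M)^{\alpha-\rho}\le N^{5/2-\epsilon}\lesssim K.
\]

We claim that nothing else can occur. Suppose that $|\xi_l|<\omega N$ and, in region B, that $|\tau_l|<\omega N^3$. In region A we have $|\Phi|\sim|\xi_l|N^2$, so $L=O(\omega N^3)$ by \eqref{mod}. Both high points therefore lie in $\Gamma_{c_0}$. In region B, some high index $i$ has $L_i\le L'$, and the other one satisfies
\[
\tau_j-c_i\xi_j^3=-\sigma_i-\tau_l+O(|\xi_l|N^2)=O(\omega N^3).
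\]
Both high points therefore lie in $\Gamma_{c_i}$. In either region, \eqref{agree} contradicts \eqref{bad}.

\smallskip
\noindent\textbf{Case C.} If $\zeta_j\notin\Gamma_{c_j}$, then $L_j\ge\nu(\mu N/2)^3>L'$. Hence at most one point $\zeta_j$ lies outside its own set $\Gamma_{c_j}$. If there is one, then $L=L_j\gtrsim N^3$ and $J=J_j$. Recall also that $\M\lesssim N^{1+\delta-k'}$.

\smallskip
\noindent\textbf{Subcase C1:} $s<k$. For the type $(a,a,a)$, \eqref{bad} puts $\zeta_1$ and $\zeta_2$ outside their own sets. For $(1,a,1)$ it does the same to $\zeta_0$ and $\zeta_1$. So the type is $(a,1,1)$, and \eqref{bad} says that $\zeta_0\in\Gamma_a$ and $\zeta_1,\zeta_2\in\Gamma_1$. Then $|\Phi|\le3\nu N^3$. Since $\nu$ is small, \eqref{nonres} forces $a\ge1/4$. Now \eqref{region} gives $2s-k\ge\kappa$, and
\[
\M\lesssim N^{1+k-2s}\le N^{1-\kappa}\lesssim K.
\]

\smallskip
\noindent\textbf{Subcase C2:} $s\ge k$. As $\delta>0$, we have $k'=k$, $s'=k+7/3$ and $\delta\le2/3$. For the type $(a,1,1)$,
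\[
\M\lesssim N^{1+\delta+k-2s'}\le N^{1-k}\lesssim K.
\]
For $(a,a,a)$, \eqref{bad} gives $\zeta_0\in\Gamma_1$. For $(1,a,1)$ it gives $\zeta_2\in\Gamma_a$. In each case this point lies outside its own set, so the other two lie inside theirs. For both types we conclude that
\[
L\gtrsim N^3,\qquad \zeta_0\in\Gamma_1,\qquad \zeta_1,\zeta_2\in\Gamma_a.
\]
If $a=4$, then $k\ge0$, so $\M\lesssim N^{5/3}\le N^{7/4-\epsilon}\lesssim L^{1-b}N^{1/4}\le K$.

If $a\ne4$, apply Lemma \ref{algebra} to the triple $(1,a,a)$. Since $|\xi_0^3+a\xi_1^3+a\xi_2^3|\le3\nu N^3$ and $\nu$ is small, we get
\[
|a\xi_1^2-a\xi_2^2|\gtrsim N^2\qquad\text{and}\qquad|\xi_0^2-a\xi_1^2|\gtrsim N^2.
\]
These are the values of $J$ for the types $(a,a,a)$ and $(1,a,1)$, respectively. Thus $\M\lesssim N^{5/2-\epsilon}\lesssim L^{1-b}J^{1/2}\le K$.
\end{proof}

\subsection{Estimates for the nonlinear terms}

\begin{proposition}\label{bilin}
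Let $Q(f,g)$ be one of the three terms in \eqref{types}, of type $(c_0,c_1,c_2)$. Then
\[
\|Q(f,g)\|_{\Nl_{c_0}}\lesssim\|f\|_{Z_{c_1}}\|g\|_{Z_{c_2}}.
\]
\end{proposition}

\begin{proof}
We estimate the convolution with integrand $d\,|\hat f(\zeta_1)||\hat g(\zeta_2)|$. This also shows that the integral defining $\widehat{Q(f,g)}$ converges absolutely almost everywhere. The first part of the norm is bounded by duality, Proposition \ref{pointwise} and Lemma \ref{Klemma}.

For the second part, split $\Sigma$ in two. Suppose first that $\zeta_0\in\Gamma_{c_0}$ or that $0$ is low. Then
\[
\frac{d\,\jb{\xi_0}^{q_{c_0}}}{w_{c_1}(\zeta_1)w_{c_2}(\zeta_2)}\lesssim K.
\]
Indeed, the left side is comparable to $\M$ in the first situation, by \eqref{weights}. In the second it is at most $m_*\lesssim K$, since $q_c\le p_c+\delta$. By Lemma \ref{Klemma}, this piece is bounded in $X_{c_0}^{q_{c_0},b-1}$. Cauchy--Schwarz in $\tau_0$ gives the required bound.

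On the rest of $\Sigma$, we have $L_0\gtrsim N^3$ by \eqref{off}. So \eqref{sobolev} yields
\[
\frac{d\,\jb{\xi_0}^{q_{c_0}}}{L_0\jb{\xi_1}^{p_{c_1}}\jb{\xi_2}^{p_{c_2}}}\lesssim N^{-3}m_*\lesssim M^{-b}.
\]
Integrate in the $\tau$ variables and apply \eqref{young} in the $\xi$ variables. This piece contributes at most a constant times
\[
\|\jb{\xi}^{p_{c_1}}\hat f\|_{L^2_\xi L^1_\tau}\|\jb{\xi}^{p_{c_2}}\hat g\|_{L^2_\xi L^1_\tau}\lesssim\|f\|_{Z_{c_1}}\|g\|_{Z_{c_2}}.\qedhere
\]
\end{proof}

\section{Well-posedness in \texorpdfstring{$\A_a^*$}{A*}}\label{lwp}

\subsection{Linear estimates}
Let $E_c=Z_c\cap C_b(\R;H^{q_c})$, and fix $\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[-1,1]$. Since the weights have jumps, we do not multiply the whole Duhamel integral by $\eta$. Instead we define $I_cF$ by
\[
\F_x(I_cF)(t,\xi)=\frac{e^{ict\xi^3}}{2\pi}\int\Big(\one_{\{|\sigma|>1\}}\frac{e^{it\sigma}}{i\sigma}+\psi_\sigma(t)\Big)\hat F(\sigma+c\xi^3,\xi)\,d\sigma,
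\qquad
\psi_\sigma(t)=\eta(t)\frac{\one_{\{|\sigma|\le1\}}e^{it\sigma}-1}{i\sigma}.
\]
For $|t|\le1$ the bracket equals $\int_0^te^{it'\sigma}dt'$. For these times $I_cF$ is therefore the Duhamel integral $\int_0^te^{-c(t-t')\partial_x^3}F(t')\,dt'$.

\begin{lemma}\label{linear}
We have $\|\eta(t)e^{-ct\partial_x^3}\phi\|_{E_c}\lesssim\|\phi\|_{H^{q_c}}$ and $\|I_cF\|_{E_c}\lesssim\|F\|_{\Nl_c}$.
\end{lemma}

\begin{proof}
By \eqref{weights}, $X_c^{q_c,2}$ embeds in $Z_c$. This gives the first estimate.

The bracket above is continuous in $t$ and is $O(\jb{\sigma}^{-1})$ uniformly in $t$. By dominated convergence, $I_cF\in C_b(\R;H^{q_c})$, with norm controlled by the second part of $\|F\|_{\Nl_c}$. The first term of the bracket produces the function with Fourier transform $\one_{\{|\sigma|>1\}}\hat F/(i\sigma)$, whose $Z_c$ norm is controlled by the first part of $\|F\|_{\Nl_c}$. Finally, $\|\psi_\sigma\|_{H^2}\lesssim\jb{\sigma}^{-1}$. By Minkowski's inequality, the remaining term is bounded in $X_c^{q_c,2}$ by the second part of $\|F\|_{\Nl_c}$.
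\end{proof}

\subsection{Local well-posedness}

\begin{proof}[Proof of Theorem \ref{main}]
For $W=(u,v)$ and $W'=(u',v')$, put
\[
\B(W,W')=\Big(I_a\big(\beta\partial_x(uu')+\gamma\partial_x(vv')\big),\ I_1(\theta u\,\partial_xv')\Big).
\]
By Proposition \ref{bilin} and Lemma \ref{linear}, $\B$ is a bounded bilinear map on the Banach space $E=E_a\times E_1\subset\X$.

The pair $(r,r)$ also belongs to $\A_a^*$ and satisfies \eqref{expo} with the same $\epsilon$. For this pair $\delta=\rho=0$, so $Z_c=X_c^{r,b}$. Hence the nonlinear terms are continuous from $\X$ to $X_a^{r,b-1}\times X_1^{r,b-1}$, and $\B$ is bounded on $\X$. By density of the Schwartz functions, $\chi Q(f,g)=Q(\chi f,g)=Q(f,\chi g)$ for $\chi\in C_c^\infty(\R_t)$. So the nonlinear terms are local in time, \eqref{HS} makes sense in $\X_T$, and $\B$ is bounded on $\X_1$.

\smallskip
\noindent\emph{Step 1: Existence and analyticity.} For data in a small ball of $H^k\times H^s$, the map
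\[
W\longmapsto\eta(t)\big(e^{-at\partial_x^3}u_0,\ e^{-t\partial_x^3}v_0\big)+\B(W,W)
\]
is a contraction on a small ball of $E$. Its fixed point solves \eqref{HS} on $[0,1]$. The Picard iterates are continuous polynomials in the complex-valued data and converge uniformly, so the fixed point is an analytic function of the data.

The system is invariant under $W\mapsto W_\lambda=\lambda^2W(\lambda^3t,\lambda x)$. For $0<\lambda\le1$ and $q\ge-3/4$,
\begin{equation}\label{scale}
\|\lambda^2\phi(\lambda\,\cdot)\|_{H^q}\le\lambda^{3/2+\min\{q,0\}}\|\phi\|_{H^q}\le\lambda^{3/4}\|\phi\|_{H^q}.
\end{equation}
A choice of $\lambda$ depending on $R$ thus maps the ball of radius $R$ into the small ball. Undoing the scaling gives existence and (ii), with $T=\lambda^3$.

\smallskip
\noindent\emph{Step 2: Uniqueness.} Since $1/2<b<1$, for $0<\lambda\le1$ we have
\[
\|\eta(t)h(\lambda^3t)\|_{H^b}\lesssim\|h\|_{L^\infty}+\lambda^{3(b-1/2)}\|h\|_{\dot H^b}\lesssim\|h\|_{H^b}.
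\]
Apply this at each fixed $\xi$ to the profiles $\tilde u=e^{-iat\xi^3}\F_xu$ and $\tilde v=e^{-it\xi^3}\F_xv$. Rescaling $\xi$ as in \eqref{scale}, we find $\|\eta W_\lambda\|_{\X}\lesssim\lambda^{3/4}\|W\|_{\X}$.

Let $W,W'\in\X_T$ be solutions with the same data. For small $\lambda$, both $W_\lambda$ and $W'_\lambda$ are small in $\X_1$, while Duhamel's formula gives
\[
\|W_\lambda-W'_\lambda\|_{\X_1}\lesssim\big(\|W_\lambda\|_{\X_1}+\|W'_\lambda\|_{\X_1}\big)\|W_\lambda-W'_\lambda\|_{\X_1}.
\]
So $W=W'$ on $[0,\lambda^3]$. Both are continuous with values in $H^r\times H^r$, so the argument can be restarted at the end of any interval $[0,t_0]$, $t_0<T$, on which they agree. This proves (i).

\smallskip
\noindent\emph{Step 3: Comparison with integrated-by-parts solutions.} In terms of profiles, the Duhamel integral of a coupling term at frequency $\xi=\xi_1+\xi_2=-\xi_0$ is built from the integrals $\int_0^te^{it'\Phi}h_1h_2\,dt'$. Here $h_j$ is $\tilde u(\cdot,\xi_j)$ or $\tilde v(\cdot,\xi_j)$. The equations in \cite[Definition 4.1]{Deiga} are obtained by inserting the identity
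\begin{equation}\label{ibp}
i\Phi\int_0^te^{it'\Phi}h_1h_2\,dt'=\Big[e^{it'\Phi}h_1h_2\Big]_0^t-\int_0^te^{it'\Phi}(h_1'h_2+h_1h_2')\,dt'
\end{equation}
and substituting the system for $h_1'$ and $h_2'$. This is done only on sets where $|\xi_1|,|\xi_2|\lesssim|\xi|$, $|\Phi|\sim|\xi|^3$, and $|\xi|$ exceeds a positive threshold.

These operations are valid for every solution in $\X_T$. Indeed, $h_j\in H^b(\R)$ for almost every $\xi_j$. Since $1-b<1/2$, the function $\one_{[0,t]}$ is a multiplier on $H^{1-b}$, the dual of $H^{b-1}$. So each term in \eqref{ibp} is $O(\|h_1\|_{H^b}\|h_2\|_{H^b})$ for bounded $\Phi$, and \eqref{ibp} extends from smooth functions by density.

On $(0,T)$, the system identifies $h_j'$ with the profile of the nonlinear term, which lies in $L^2_{\xi,\mathrm{loc}}H_t^{b-1}$. We may substitute it, because an $H^{1-b}$ function supported in $[0,T]$ is a limit of functions in $C_c^\infty(0,T)$. Finally, for bounded $\xi$ all frequencies in the sets above are bounded, so Cauchy--Schwarz justifies the integration in $\xi_1$. The resulting cubic terms depend continuously on $W\in\X$ as distributions, and so they are the continuous extensions of the formulas for Schwartz functions. This proves (iii).
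\end{proof}

\end{document}
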